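# Sharp curvature exponents for Sobolev density and Calderón–Zygmund inequalities on Cartan–Hadamard manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $C_c^\infty$ is dense in $W^{2,p}$ on every Cartan–Hadamard manifold when $1\le p<2$, and that this statement is false for every $p>2$ in every dimension $n\ge3$. Under the pinching $-br^\beta\le \mathrm{Ric}\le -ar^\alpha$, density holds for $p=2$ whatever $\beta$ is. For $p>2$ it holds on all such manifolds if and only if $\beta\le 2\alpha+2+\frac{2\alpha+4}{p-2}$. For each $p\in(1,\infty)$, the $L^p$-Calderón–Zygmund inequality holds on all such manifolds if and only if $\beta=\alpha$. The density results come from Hardy inequalities whose weight is the Laplacian of the distance function.

## 1. Introduction

Much of the second order Sobolev theory of $\mathbb R^n$ extends to complete manifolds of bounded curvature. It is less clear what survives when the curvature has a sign but is unbounded. We study this question on a Cartan–Hadamard manifold $(M,g)$, that is, a complete simply connected manifold of non-positive sectional curvature. Let $r$ be the distance from a fixed point $o$. L. Marini and G. Veronelli [MV] considered three problems under the assumption that, outside a compact set,
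$$-b\,r^\beta\le \mathrm{Ric}\le -a\,r^\alpha,\qquad a,b>0,\quad 0\le\alpha\le\beta. \tag{1.1}$$

**A.** Let $W^{2,p}(M)$ be the space of functions $u$ with $u,\nabla u,\nabla^2u\in L^p$, and let $W_0^{2,p}(M)$ be the closure of $C_c^\infty(M)$ in it. The density problem asks whether the two spaces agree. On complete manifolds they do if the curvature tensor grows at most quadratically, up to logarithmic factors [IRV]. For $p\le2$ the corresponding lower Ricci bound suffices [HMRV]. The counterexamples in [V, HMRV] use ends of finite volume, which a Cartan–Hadamard manifold cannot have. In [MV] density is proved for $1<p<\infty$ under (1.1) with $\beta=2\alpha+2$.

**B.** For $1<p<\infty$, the Calderón–Zygmund inequality $CZ(p)$ is the estimate
$$\|\nabla^2u\|_p\le C(\|\Delta u\|_p+\|u\|_p),\qquad u\in C_c^\infty(M).$$
Its systematic study on manifolds began in [GP1]. Under a constant lower Ricci bound it holds if $p\le2$ [CCT], or if the injectivity radius is positive [MMPV]. It also holds if the curvature tensor is bounded [HW]. None of these results applies to (1.1) with $\alpha>0$. In [MV], $CZ(2)$ is proved when $\beta=\alpha$, and the case $p\ne2$ is left as a question.

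**C.** The third problem is whether $u\in L^p$ and $(-\Delta+1)u\ge0$ imply $u\ge0$. For $1<p<\infty$ this has since been proved on every complete manifold [PV, PVV], so we do not consider it further.

Our first result removes both curvature bounds from problem A when $p<2$, and weakens them when $p\ge2$. Write $\mathrm{Ric}_o=\mathrm{Ric}(\nabla r,\nabla r)$ and
$$\beta_p(\alpha)=2\alpha+2+\frac{2\alpha+4}{p-2}\qquad(p>2).$$

**Theorem A.** *Let $M$ be a Cartan–Hadamard manifold.*

*(a) If $1\le p<2$, then $W_0^{2,p}(M)=W^{2,p}(M)$.*

*Now let $\alpha\ge0$. If $\alpha>0$, assume that $\mathrm{Ric}_o\le-ar^\alpha$ outside a compact set for some $a>0$. Then $W_0^{2,p}(M)=W^{2,p}(M)$ also in the following cases, where $b>0$ is arbitrary:*

*(b) $p=2$ and $\mathrm{Ric}_o\ge-\exp(br^{\alpha+2})$ outside a compact set;*

*(c) $2<p<\infty$ and $\mathrm{Ric}_o\ge-br^{\beta_p(\alpha)}$ outside a compact set.*

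Part (a) does not extend to any $p>2$, and the exponent in (c) cannot be increased.

**Theorem B.** *Let $2<p<\infty$.*

*(a) In every dimension $n\ge3$ there is a Cartan–Hadamard manifold with $W_0^{2,p}\ne W^{2,p}$.*

*(b) Let $\alpha\ge0$ and $\beta>\beta_p(\alpha)$. In every sufficiently large dimension there is a Cartan–Hadamard manifold satisfying (1.1) with $W_0^{2,p}\ne W^{2,p}$.*

For problem B we determine the admissible exponents for every $p$ and in every dimension.

**Theorem C.** *Let $n\ge2$ and $\alpha\ge0$.*

*(a) If an $n$-dimensional Cartan–Hadamard manifold satisfies (1.1) with $\beta=\alpha$, then for every $1<p<\infty$*
$$\|u\|_{W^{2,p}}+\|r^\alpha u\|_p\le C\|\Delta u\|_p,\qquad u\in C_c^\infty(M).$$

*(b) For every $\beta>\alpha$ there is an $n$-dimensional Cartan–Hadamard manifold satisfying (1.1) on which $CZ(p)$ fails for all $1<p<\infty$.*

**Remark 1.1.** We do not decide whether density holds without a lower curvature bound when $p=2$, or when $n=2$ and $p>2$. Theorem B(b) shows that $\beta_p(\alpha)$ is the best exponent independent of the dimension. It does not exclude a better one in a fixed dimension.

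Let us describe the proofs. To cut off a function $f$ radially, one must estimate $f\,\nabla^2r$. In [MV] this is done by bounding $|\nabla^2r|\le\Delta r$ by a power of $r$ and then using a Hardy inequality with a power weight. We keep this scheme, but use $\Delta r$ itself as the weight. By the Riccati equation, a large value of $\Delta r$ is followed by rapid volume growth along the same ray. For $p<2$ this compensates for it completely. We use the vector field method for Hardy inequalities, as in [DD]; see also [KKPZ], where Riccati inequalities are used to produce radial weights.

The examples of Theorem B use concentrated curvature to force the gradient of a $W^{2,p}$ function to be small. For positively curved cone points this idea is due to G. De Philippis and J. Núñez-Zimbrón [DN], and it was applied to density in [HMRV]. Here we use it to carry a value, or a derivative, of the function out to infinity.

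Section 2 collects geometric estimates and Section 3 contains the Hardy and Rellich inequalities. Theorems A, B and C are proved in Sections 4, 5 and 6.

**Notation.** Manifolds have dimension at least $2$, and (1.1) is meant in the sense of quadratic forms. The positive constants $c,C$ may vary, and $A\asymp B$ means $cB\le A\le CB$. We write $\langle s\rangle=\sqrt{1+s^2}$. We fix a smooth even function $\psi:\mathbb R\to[0,1]$, equal to $1$ on $[-2,2]$ and to $0$ outside $(-3,3)$.

## 2. Estimates on Cartan–Hadamard manifolds

### 2.1. Comparison results

On $M\setminus\{o\}$ put $h=\Delta r$, and let a prime denote differentiation along $\nabla r$. Thus $u''=\nabla^2u(\nabla r,\nabla r)$.

**Lemma 2.1.** *On a Cartan–Hadamard manifold the following hold away from $o$.*

*(i) $|\nabla^2r|\le h$, $h\ge1/r$, and $h'\ge-h^2-\mathrm{Ric}_o\ge-h^2$.*

*(ii) If $\mathrm{Ric}_o\le-ar^\alpha$ outside a compact set, with $a>0$ and $\alpha\ge0$, then $h\ge c\langle r\rangle^{\alpha/2}$.*

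*(iii) If $\mathrm{Ric}_o\ge-K^2$ on $B_R$, with $K>0$, then $h\le(n-1)(r^{-1}+K)$ on $B_R$.*

*Proof.* Hessian comparison gives $\nabla^2r\ge r^{-1}(g-dr^2)\ge0$. Together with the Riccati equation $h'=-|\nabla^2r|^2-\mathrm{Ric}_o$, this proves (i).

For (ii), suppose that the bound holds for $r\ge R_0\ge1$. For small $c$, the function $\zeta=cr^{\alpha/2}$ satisfies $\zeta(R_0)<1/R_0$ and $\zeta'+\zeta^2<ar^\alpha$ on $[R_0,\infty)$. At a first point of a ray beyond $R_0$ where $h=\zeta$, part (i) would give $h'>\zeta'$, which is impossible. On $B_{R_0}$ use $h\ge1/r$.

Part (iii) follows from the Laplacian comparison theorem. ∎

### 2.2. Two tools for the counterexamples

The first lemma is a variant of the Bishop–O'Neill construction [BO], in which the warping function may depend on the fibre variable.

**Lemma 2.2.** *Let $(F,g_F)$ be Cartan–Hadamard. Let $E:F\times\mathbb R\to[1,\infty)$ be smooth, with $E(\cdot,\tau)$ convex for every $\tau$. Then $g_F+E^2d\tau^2$ is a Cartan–Hadamard metric and the slices $F\times\{\tau\}$ are totally geodesic. If $\xi=E^{-1}\partial_\tau$ and $X$ is tangent to $F$, then*
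$$\mathrm{Ric}(X,X)=\mathrm{Ric}_F(X,X)-\frac{\nabla_F^2E(X,X)}E,\quad \mathrm{Ric}(X,\xi)=0,\quad \mathrm{Ric}(\xi,\xi)=-\frac{\Delta_FE}E, \tag{2.1}$$
$$\nabla^2u(X,X)=\nabla_F^2u(X,X),\quad \nabla^2u(X,\xi)=X(\xi u),\quad \nabla^2u(\xi,\xi)=\xi(\xi u)+\frac{\langle\nabla_FE,\nabla_Fu\rangle}E. \tag{2.2}$$

*Proof.* The metric is complete because $E\ge1$. The Koszul formula gives $\nabla_X\xi=0$ and $\nabla_\xi\xi=-\nabla_FE/E$. Hence the slices are totally geodesic and (2.2) holds.

By the Gauss and Codazzi equations, the curvature tensor agrees with that of $F$ on vectors tangent to $F$. The field $E\xi$ is a Jacobi field along each geodesic of a slice, so $R(\xi,X)X=-E^{-1}\nabla_F^2E(X,X)\xi$. This gives (2.1).

Every plane has a basis $X$, $Y+x\xi$ with $X,Y$ tangent to $F$. Its unnormalized curvature is $\langle R_F(Y,X)X,Y\rangle-x^2E^{-1}\nabla_F^2E(X,X)\le0$. ∎

**Lemma 2.3.** *Let $p>2$. Let $D\subset\mathbb R^2$ be a closed Euclidean disc of radius $\ell$, with a smooth metric lying between $L^{-1}$ and $L$ times the Euclidean one. Let $0<\delta\le\ell/2$ and $\vartheta>0$. Suppose that every concentric disc with radius in $[\delta,2\delta]$ has total curvature of absolute value in $[\vartheta,\pi]$. Then every smooth vector field $X$ satisfies*
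$$\sup_D|X|\le C(p,L)\big(\ell^{1-2/p}+\vartheta^{-1}\delta^{1-2/p}\big)\|\nabla X\|_{L^p(D)}.$$

*Proof.* By Fubini's theorem and Hölder's inequality, the boundary circle of one of these discs satisfies $\oint|\nabla X|\le C\delta^{1-2/p}\|\nabla X\|_{L^p(D)}$. Parallel transport around it is a rotation by the enclosed total curvature. Therefore $2\sin(\vartheta/2)|X|\le\oint|\nabla X|$ at each of its points. By the inequalities of Kato and Morrey, the oscillation of $|X|$ on $D$ is at most $C\ell^{1-2/p}\|\nabla X\|_{L^p(D)}$. ∎

## 3. Hardy inequalities via the Riccati equation

Let $M$ be Cartan–Hadamard. For every compactly supported Lipschitz function $F$, the divergence theorem gives
$$\int hF=-\int F',\qquad\text{and hence}\qquad\int h|F|\le\int|F'|. \tag{3.1}$$
There is no contribution from the pole, since $n\ge2$.

**Theorem 3.1.** *Let $u\in C_c^\infty(M\setminus\{o\})$.*

*(a) If $1\le p<2$, then $\|hu\|_p\le\frac p{2-p}\|u'\|_p$.*

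*(b) Let $p\ge2$, and suppose that $\kappa\le h\le H$ on $\operatorname{supp}u$ for positive constants $\kappa,H$. Put $\Theta=\log(eH/\kappa)$ if $p=2$, and $\Theta=H^{p-2}$ if $p>2$. Then, with constants depending only on $p$,*
$$\|hu\|_p^p\le C\Theta\big(\|u\|_p^{p-1}\|u''\|_p+\|u\|_p^{p-2}\|u'\|_p^2\big)\le C\Theta\,\kappa^{2-2p}\|u''\|_p^p. \tag{3.2}$$

*Proof.* Let $\Phi$ be smooth on $(0,\infty)$, with $\Phi(h)\ge0$ and $\dot\Phi(h)\ge0$ on $\operatorname{supp}u$. There, by Lemma 2.1(i),
$$\operatorname{div}(\Phi(h)\nabla r)=h\Phi(h)+\dot\Phi(h)h'\ge h\Phi(h)-h^2\dot\Phi(h).$$
Multiplying by $|u|^p$ and integrating, we get
$$\int\big(h\Phi(h)-h^2\dot\Phi(h)\big)|u|^p\le\int\Phi(h)\,\big|(|u|^p)'\big|. \tag{3.3}$$

For (a) take $\Phi(s)=s^{p-1}$. Then $(2-p)\int|hu|^p\le p\int|hu|^{p-1}|u'|$, and Hölder's inequality gives the claim.

For (b) take
$$\Phi(s)=s\log\frac{eH}s\quad(p=2),\qquad\Phi(s)=\frac{(p-1)H^{p-2}s-s^{p-1}}{p-2}\quad(p>2).$$
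In both cases, on $[\kappa,H]$,
$$\dot\Phi\ge0,\qquad s\Phi-s^2\dot\Phi=s^p,\qquad 0\le\Phi\le C\Theta s.$$
The function $|u|^p$ is $C^2$. By (3.3), and by (3.1) with $F=(|u|^p)'$,
$$\int|hu|^p\le C\Theta\int h\,\big|(|u|^p)'\big|\le C\Theta\int\big|(|u|^p)''\big|.$$
Hölder's inequality gives the first estimate in (3.2). Applying (3.1) to $|u|^p$ and to $|u'|^p$ gives $\|u\|_p\le(p/\kappa)\|u'\|_p$ and $\|u'\|_p\le(p/\kappa)\|u''\|_p$. The second estimate follows. ∎

For Theorem C we need a Rellich inequality. The version with the Hessian on the right is in [MV]. To obtain the Laplacian we apply an $L^2$ Hardy inequality to $|u|^{p/2}$, following E. B. Davies and A. M. Hinz [DH].

**Theorem 3.2.** *Suppose that $\mathrm{Ric}_o\le-ar^\alpha$ outside a compact set, with $a>0$ and $\alpha\ge0$. For $1<p<\infty$,*
$$\|\langle r\rangle^\alpha u\|_p\le C\|\Delta u\|_p,\qquad u\in C_c^\infty(M).$$

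*Proof.* Put $\kappa=\langle r\rangle^{\alpha/2}$, and let $W$ be either $1$ or $\kappa^{2p-2}$. For $v\in C_c^\infty(M)$, apply the identity in (3.1) to $W\kappa v^2$. Since $h\ge c\kappa$ and $(W\kappa)'\ge0$, we get $c\int W\kappa^2v^2\le2\int W\kappa|v||\nabla v|$. Thus
$$\int W\kappa^2v^2\le C\int W|\nabla v|^2. \tag{3.4}$$

Let $A=(u^2+\varepsilon)^{(p-2)/4}$ and $v=Au$. With constants depending only on $p$,
$$|\nabla v|\asymp A|\nabla u|,\qquad\langle\nabla(A^2u),\nabla u\rangle\ge cA^2|\nabla u|^2.$$
Integrating $-WA^2u\,\Delta u$ by parts and using Young's inequality gives
$$\int W|\nabla v|^2\le C\int WA^2|u||\Delta u|+C\int\frac{|\nabla W|^2}Wv^2.$$
Combine this with (3.4) and let $\varepsilon\to0$. By dominated convergence,
$$\int W\kappa^2|u|^p\le C\int W|u|^{p-1}|\Delta u|+C\int\frac{|\nabla W|^2}W|u|^p.$$

The choice $W=1$ yields $\|u\|_p\le C\|\Delta u\|_p$. For $W=\kappa^{2p-2}$ we have $|\nabla W|^2/W\le CW\langle r\rangle^{-2}$, so outside a fixed ball the last term is absorbed on the left. Hence
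$$\|\kappa^2u\|_p^p\le C\|\kappa^2u\|_p^{p-1}\|\Delta u\|_p+C\|u\|_p^p.$$
The two estimates together prove the theorem. ∎

## 4. Density in $W^{2,p}$

*Proof of Theorem A.* Smooth functions are dense in $W^{2,p}(M)$ for $1\le p<\infty$ [GGP]. It therefore suffices to approximate $f\in C^\infty\cap W^{2,p}$.

For $R\ge1$ put $\chi_R=\psi(r/R)\in C_c^\infty(M)$ and $\varepsilon_R=\|f\|_{W^{2,p}(M\setminus B_R)}$, so that $\varepsilon_R\to0$. Fix $\psi_1\in C_c^\infty((1,4))$ equal to $1$ on $[2,3]$, and let $u=\psi_1(r/R)f$. Radial derivatives do not involve $\nabla^2r$, so
$$\|u\|_p+\|u'\|_p+\|u''\|_p\le C\varepsilon_R.$$
The derivatives of $\chi_R$ are supported where $u=f$. They satisfy $|\nabla\chi_R|\le C/R$ and $|\nabla^2\chi_R|\le C(R^{-2}+R^{-1}h)$. By the product rule,
$$\|f-\chi_Rf\|_{W^{2,p}}\le C\varepsilon_R+CR^{-1}\|hu\|_p.$$
It remains to prove that $\|hu\|_p\le CR\,\varepsilon_R$. For $p<2$ this follows from Theorem 3.1(a), which proves (a).

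Let $p\ge2$. If $\alpha>0$, use the last bound in (3.2) with $\kappa=cR^{\alpha/2}$, as Lemma 2.1(ii) permits. If $\alpha=0$, use the first bound in (3.2) with $\kappa=1/(4R)$. In both cases
$$\|hu\|_p^p\le C\,\Theta\,R^{-\alpha(p-1)}\varepsilon_R^p.$$
So it suffices to show that $\Theta\le CR^{p+\alpha(p-1)}$. Apply Lemma 2.1(iii) on $B_{4R}$. In case (b) we may take $H=\exp(CR^{\alpha+2})$, which gives $\Theta\le CR^{\alpha+2}$. In case (c) we may take $H=CR^{\beta_p(\alpha)/2}$, and
$$\tfrac12(p-2)\beta_p(\alpha)=p+\alpha(p-1). \tag{4.1}$$
This proves (b) and (c). ∎

## 5. Counterexamples to density

Throughout this section $p>2$. The notation of each subsection is local to it.

### 5.1. Proof of Theorem B(a)

We first work in dimension three. We construct bounded linear functionals $c_j$ on $W^{2,p}$ which tend to zero on $W_0^{2,p}$, and a function $f\in W^{2,p}$ with $c_j(f)=1$ for all large $j$.

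Let $k_0=\frac{2p-3}{p-2}>2$. A small $\eta\in(0,k_0-2)$ will be fixed in Step 3. For integers $j\ge1$ set
$$k=k_0-\eta,\qquad b_j=e^{-kj},\qquad\sigma_j=e^{-(k_0+\eta)j}.$$
Let $\ell_j$ be the largest reciprocal of an even positive integer such that $\ell_j^{p-1}\le\sigma_j^{2p-1}$. Then $\ell_j^{p-1}\asymp\sigma_j^{2p-1}$ and $\ell_j\le\sigma_j^2$.

**Step 1: a surface.** Write $x=(t,y)\in\mathbb R^2$. Divide each segment $[j,j+1]\times\{0\}$ into intervals of length $2\ell_j$. Consider the discs $D$ having these intervals as diameters, with centres $x_D=(t_D,0)$ and radii $\ell_D$. Fix $0<\gamma<1-2/p$ and define
$$\varphi=y^2+\sum_D\varepsilon_D\,\psi\Big(\frac{12|x-x_D|}{\ell_D}\Big)\big(|x-x_D|^2+\delta_D^2\big)^{\gamma/2}.$$
The summands have disjoint, locally finite supports.

The last factor in each summand is subharmonic. On the annulus where the cutoff varies, it is bounded in $C^2$ uniformly for $0<\delta_D\le\ell_D/12$. Since $\Delta y^2=2$, we can choose $\varepsilon_D\in(0,\ell_D]$, independently of $\delta_D$, so that $\varphi$ is subharmonic. As $\varphi\ge0$, the surface $\Sigma=(\mathbb R^2,e^{2\varphi}|dx|^2)$ is Cartan–Hadamard.

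For $s\in[\delta_D,2\delta_D]$, the disc $\{|x-x_D|\le s\}$ has total curvature
$$-2\pi s^2-2\pi\gamma\varepsilon_Ds^2(s^2+\delta_D^2)^{\gamma/2-1}.$$
For small $\delta_D$, its absolute value lies in $[c\,\varepsilon_D\delta_D^\gamma,\pi]$. Choose $\delta_D$ so small that also $\varepsilon_D^{-1}\delta_D^{1-2/p-\gamma}\le\ell_D^{1-2/p}$. Lemma 2.3 then gives, uniformly in $D$,
$$\sup_D|\nabla_\Sigma u|^p\le C\ell_D^{p-2}\int_D|\nabla_\Sigma^2u|^p,\qquad u\in C^\infty(\Sigma). \tag{5.1}$$

Let $d$ be the distance from the origin in $\Sigma$, and put $S=\langle d\rangle$. This function is smooth and convex, with $|dS|\le1$. On $[j,j+1]\times\{0\}$ we have $0\le\varphi\le\ell_j\le e^{-4j}$. Hence
$$t\le S\le t+C\qquad(t\ge0,\ |y|\le1), \tag{5.2}$$
with $C$ independent of $\eta$.

**Step 2: the manifold.** On $M=\Sigma\times\mathbb R$ put
$$g_0=g_\Sigma+dz^2,\qquad q=z^2e^{2kS},\qquad\phi=S+q,\qquad g=e^{2\phi}g_0.$$
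A subscript $0$ refers to $g_0$. The metric $g$ is complete because $\phi\ge0$.

Every tangent plane has a $g_0$-orthonormal basis $e_1$, $e_2=\cos\theta\,Y+\sin\theta\,\partial_z$, with $e_1,Y$ orthonormal and tangent to $\Sigma$. Its unit normal is $e_3=-\sin\theta\,Y+\cos\theta\,\partial_z$. The curvatures of this plane in the two metrics are related by
$$e^{2\phi}K=K_0-\big[\nabla_0^2\phi(e_1,e_1)+\nabla_0^2\phi(e_2,e_2)+d\phi(e_3)^2\big].$$
As a function of $(S,z)$, $\phi$ satisfies
$$\phi_S\ge0,\qquad\phi_{SS}\ge0,\qquad\phi_{Sz}=2k\phi_z,\qquad\phi_{zz}=2e^{2kS}.$$
Put $A=d\phi(e_3)$ and $B=dS(Y)\sin\theta$, so that $\phi_z\cos\theta=A+\phi_SB$. Since $S$ is convex and $S\ge1$, the bracket is at least
$$4kB(A+\phi_SB)+2e^{2kS}\sin^2\theta+A^2\ge(2e^{2k}-4k^2)\sin^2\theta\ge0.$$
Thus $(M,g)$ is Cartan–Hadamard. We shall use the conformal change formulas
$$|\nabla^2u-\nabla_0^2u|_0\le C|d\phi|_0|du|_0,\qquad|\nabla^iu|^p\,dV=e^{(3-ip)\phi}|\nabla^iu|_0^p\,dV_0\quad(i=0,1,2). \tag{5.3}$$

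**Step 3: the function.** On $\Sigma$ define
$$T=t-\sum_D(t-t_D)\,\psi\big(4|x-x_D|/\ell_D\big).$$
Then $|T-t|\le1$, and $T$ is constant near the support of each summand in the definition of $\varphi$. On $\{|y|\le1\}$ it follows that $|dT|\le C$, that $|\nabla_\Sigma^2T|\le C/\ell_D$ on $D$, and that $|\nabla_\Sigma^2T|\le C$ outside the discs. Therefore
$$\int_{[j,j+1]\times[-1,1]}|\nabla_\Sigma^2T|^p\le C\ell_j^{1-p}\le C\sigma_j^{1-2p}. \tag{5.4}$$

For $\Lambda>0$ define a smooth function by
$$f=z\,(1-\psi(T))\,\psi(ye^{kt})\,\psi\Big(\frac{z^2e^{2kT}}{\Lambda T}\Big)$$
where $T>1$, and by $f=0$ elsewhere. Its support is the union of the compact sets $\Omega_j=\operatorname{supp}f\cap\{j\le t\le j+1\}$, $j\ge1$.

By (5.2) there is $C_0$, independent of $\eta$ and $\Lambda$, with two properties. First, $q\le C_0\Lambda j$ on $\Omega_j$. Second, $q\ge\Lambda j/C_0$ at the points of $\Omega_j$ where the last factor of $f$ is not locally constant. Fix
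$$\Lambda=1/C_0,\qquad\eta<1/(3pC_0^2).$$

In the rest of this step $j$ is large, and $\lesssim$ denotes an inequality up to a constant times a fixed power of $j$. On $\Omega_j$,
$$|y|+|z|\lesssim b_j,\qquad j\le\phi\le2j+C,\qquad|d\phi|_0\lesssim b_j^{-1}.$$
The factor $\psi(ye^{kt})$ equals $1$ on the discs, and $\varphi=y^2$ outside them. Differentiating and using (5.3), we find
$$|f|\lesssim b_j,\qquad|df|_0\lesssim1,\qquad|\nabla^2f|_0\lesssim b_j^{-1}+b_j|\nabla_\Sigma^2T|\,\mathbf 1_{\{q\ge j/C_0^2\}}.$$
Since $k>2$ and $p>2$, (5.3) gives
$$\int_{\Omega_j}(|f|^p+|\nabla f|^p)\,dV\lesssim e^{6j}b_j^{p+2}+e^{2j}b_j^2\le2e^{-2j}.$$
Using also (5.4) and $k_0(p-2)=2p-3>1$, we get
$$\int_{\Omega_j}|\nabla^2f|^p\,dV\lesssim e^{(3-2p)j}\Big(b_j^{2-p}+e^{-j/C_0^2}\,b_j^{p+1}\sigma_j^{1-2p}\Big)=e^{-(p-2)\eta j}+e^{(3p\eta-C_0^{-2})j}.$$
All these bounds decay exponentially, so $f\in W^{2,p}(M)$.

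**Step 4: the functionals.** Let $Q_j=[j,j+2]\times[-\sigma_j,\sigma_j]^2$. Let $c_j(u)$ be the mean of $\partial_zu$ over $Q_j$ with respect to $dV_0$. Each $c_j$ is continuous on $W^{2,p}(M)$. For large $j$ we have $f=z$ on $Q_j$, so $c_j(f)=1$.

Let $u$ be smooth. Write $\sigma=\sigma_j$, let $\|\cdot\|_{Q_j}$ be the $L^p$ norm on $Q_j$ for $g_0$, and put $\mathcal N=\|\nabla_0^2u\|_{Q_j}$. We claim that
$$\|du-c_j(u)\,dz\|_{Q_j}\le C\sigma\mathcal N. \tag{5.5}$$
Apply (5.1) for each fixed $z$, sum over the discs centred in $[j,j+2]\times\{0\}$, and integrate in $z$. This gives
$$\int_{-\sigma}^{\sigma}\int_j^{j+2}|\nabla_\Sigma u|^p(t,0,z)\,dt\,dz\le C\ell_j^{p-1}\mathcal N^p\le C\sigma^{2p-1}\mathcal N^p. \tag{5.6}$$
Integration along the $y$-lines, with Kato's inequality, then gives $\|\nabla_\Sigma u\|_{Q_j}\le C\sigma\mathcal N$.

For the $z$-component, choose $0\le\zeta\in C_c^\infty((-\sigma,\sigma))$ with $\int\zeta=1$ and $|\dot\zeta|\le C\sigma^{-2}$. Put $v(t)=\int\partial_zu(t,0,z)\zeta(z)\,dz$. Then $\dot v=-\int\partial_tu(t,0,z)\dot\zeta(z)\,dz$. By Hölder's inequality and (5.6),
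$$\int_j^{j+2}|\dot v|\,dt\le C\sigma^{-2}\sigma^{1-1/p}\sigma^{2-1/p}\mathcal N=C\sigma^{1-2/p}\mathcal N.$$
Since $\partial_z$ is $g_0$-parallel, $|d(\partial_zu)|_0\le|\nabla_0^2u|_0$. Morrey's inequality on the squares $\{t\}\times[-\sigma,\sigma]^2$ therefore gives $\|\partial_zu-v(t)\|_{Q_j}\le C\sigma\mathcal N$. As $\mathrm{vol}_0(Q_j)\asymp\sigma^2$, we obtain $\|\partial_zu-v(j)\|_{Q_j}\le C\sigma\mathcal N$. Replacing $v(j)$ by the mean costs at most a factor $2$, and (5.5) follows.

Now write $c_j=c_j(u)$ and $m_j=\sigma_j^{-2/p}\|du-c_j\,dz\|_{Q_j}$. On $Q_j$ we have $|\phi-j|\le C$ and $\sigma_j|d\phi|_0\le C(\sigma_j+e^{-4\eta j})$. Moreover,
$$\sigma_j^{1-2/p}e^{(2-3/p)j}=e^{-\eta'j},\qquad\eta'=(1-2/p)\eta.$$
Hence (5.3) and (5.5) give
$$m_j\le Ce^{-\eta'j}\big(\|\nabla^2u\|_{L^p(M,g)}+m_j+|c_j|\big).$$
For large $j$, the term $m_j$ on the right can be absorbed. The set $Q_j\cap Q_{j+1}$ occupies at least a fixed proportion of both boxes, so
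$$|c_j-c_{j+1}|\le C(m_j+m_{j+1})\le Ce^{-\eta'j}\big(\|\nabla^2u\|_p+|c_j|+|c_{j+1}|\big).$$

If $u$ has compact support, then $c_i=0$ for large $i$. Summing the last inequality, we get
$$\sup_{i\ge j}|c_i|\le Ce^{-\eta'j}\Big(\|\nabla^2u\|_p+\sup_{i\ge j}|c_i|\Big).$$
Thus $|c_j(u)|\le Ce^{-\eta'j}\|\nabla^2u\|_p$ for $j\ge j_0$, with $C$ and $j_0$ independent of $u$. By continuity the estimate holds on $W_0^{2,p}(M)$. It fails for $f$, so $f\notin W_0^{2,p}(M)$.

**Step 5: higher dimensions.** As in [HMRV], we take a product. On $M\times\mathbb R^{n-3}$ consider $f(\cdot)\psi(|x'|)\in W^{2,p}$. Averaging over $\{|x'|\le1\}$ is a bounded map into $W^{2,p}(M)$. It preserves smoothness and compact support, and it sends this function to $f$. Hence the function is not in $W_0^{2,p}(M\times\mathbb R^{n-3})$. ∎

### 5.2. Proof of Theorem B(b)

Increasing $\alpha$ slightly, we may assume that $\alpha>0$ and still $\beta>\beta_p(\alpha)$. Put $\mu=\alpha/2$ and $\nu=\beta/2>\alpha+1$. By (4.1), $\nu(p-2)>p+\alpha(p-1)$. We can therefore choose $\sigma$ with
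$$\nu+1+\alpha(p-1)<\sigma<(\nu-1)(p-1). \tag{5.7}$$
Let $m$ be any integer so large that $\lambda=\mu(m-1)-\sigma\ge2$. The example will have dimension $m+2$.

**Step 1: a thin tube with concentrated curvature on its boundary.** For $(y,t)\in\mathbb R^m\times\mathbb R$ set
$$\rho=|y|,\qquad w=\langle t\rangle^{-\mu},\qquad H=\langle t\rangle^\nu,\qquad s=H(\rho-w).$$
Let $\theta$ be smooth and convex, with $\theta(s)=1$ for $s\le0$ and $\theta(s)=s$ for $s\ge2$. Define
$$V=\langle t\rangle^\alpha\rho^2+\langle\rho\rangle^{\alpha+2},\qquad J=e^V\theta(s),\qquad N=(\mathbb R^m\times\mathbb R,\ |dy|^2+J^2dt^2).$$
The eigenvalues of $J^{-1}D_y^2J$ are
$$\frac{J_{\rho\rho}}J=V_{\rho\rho}+V_\rho^2+2V_\rho H\frac{\dot\theta}\theta+H^2\frac{\ddot\theta}\theta,\qquad\frac{J_\rho}{\rho J}=\frac{V_\rho}\rho+\frac{H\dot\theta}{\rho\theta}. \tag{5.8}$$
Put $P=1+|t|+\rho$. Since $\dot\theta=0$ for $\rho\le w$, both eigenvalues lie between $cP^\alpha$ and $CP^\beta$. Also $2\rho\le J_\rho/J\le CP^\nu$. By Lemma 2.2, $N$ is Cartan–Hadamard and
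$$-CP^\beta\le\mathrm{Ric}_N\le-cP^\alpha. \tag{5.9}$$
Let $d$ be the distance from the origin in $N$. Since $J\ge1$ and $J$ is constant on the axis $y=0$, we have $d\ge\rho$ and $1+d\asymp P$.

**Step 2: adjusting the volume.** We add one dimension in order to multiply the volume of the tube by $\langle t\rangle^\lambda$. In this step derivatives are taken on $N$.

Let $S=(R_0^2+d^2)^{1/2}$ with $R_0\ge1$ large. Then $S$ is smooth and convex, $|dS|\le1$, and $|\nabla^2S|\le CS^\nu$ by Lemma 2.1. Write a tangent vector as $X=Y+xJ^{-1}\partial_t$ with $Y\in\mathbb R^m$. By (2.2),
$$\nabla^2\rho^2(X,X)=2|Y|^2+2\rho\frac{J_\rho}Jx^2\ge2|Y|^2+4\rho^2x^2.$$
The product rule and Young's inequality give, with $C_\alpha=4\alpha^2+\alpha$,
$$\nabla^2(S^\alpha\rho^2)(X,X)\ge S^\alpha(|Y|^2+4\rho^2x^2)-C_\alpha S^{\alpha-2}\rho^2(|Y|^2+x^2).$$
Take $R_0^2\ge C_\alpha$. There is $A=A(\alpha)>0$ such that $C_\alpha S^{\alpha-2}\rho^2\le\frac12S^\alpha+A\rho^\alpha$, because either $C_\alpha\rho^2\le S^2/2$ or $\rho\le S\le\sqrt{2C_\alpha}\,\rho$. Moreover $\nabla^2\langle\rho\rangle^{\alpha+2}(X,X)\ge2\langle\rho\rangle^\alpha|Y|^2$. Hence $Z=S^\alpha\rho^2+A\langle\rho\rangle^{\alpha+2}$ satisfies
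$$\nabla^2Z(X,X)\ge\tfrac12S^\alpha(|Y|^2+\rho^2x^2). \tag{5.10}$$

For $\tau\in\mathbb R$ put
$$\Lambda(\tau)=(1-\psi(\tau/2))\langle\tau\rangle^\alpha,\qquad G=\lambda\log S+\Lambda d^2,\qquad E=e^{Z+G}\ge1.$$
We claim that, for $R_0$ large,
$$E^{-1}\nabla^2E\ge\tfrac12\nabla^2Z+2\Lambda g_N. \tag{5.11}$$
We have $dG=(\lambda/S+2\Lambda S)\,dS$ and $\nabla^2G\ge-\lambda S^{-2}(dS)^2+2\Lambda g_N$. So it suffices to show that
$$\tfrac12\nabla^2Z+(dZ+dG)^2\ge\lambda S^{-2}(dS)^2.$$
Take $R_0^2\ge4\lambda$. Where $S^\alpha\rho^2\ge4\lambda S^{-2}$, the inequality follows from (5.10).

At the remaining points $S^\alpha\rho^2\le4\lambda R_0^{-2}$ and $\rho\le1$. There $|dZ(X)|\le C(\alpha)S^\alpha\rho\,(|Y|+\rho|x|)$. By (5.10),
$$(dZ)^2\le C(\alpha)\lambda R_0^{-2}\,\nabla^2Z\le\tfrac12\nabla^2Z$$
once $R_0$ is large. Since $(dZ+dG)^2\ge\frac12(dG)^2-(dZ)^2$ and $\lambda^2/2\ge\lambda$, the claim follows.

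By Lemma 2.2, $M=(N\times\mathbb R,\ g_N+E^2d\tau^2)$ is Cartan–Hadamard. Since $E\ge1$ and $E$ is constant on $\{d=0\}$, the distance $r$ from the origin satisfies $\langle r\rangle\asymp S+|\tau|$. The upper bound in (1.1) now follows from (2.1) and (5.9)–(5.11).

For the lower bound, the estimates $|\nabla^2S|\le CS^\nu$ and $|\nabla^2\rho^2|\le CS^{\nu+1}$ give
$$|dZ|+|dG|\le C\langle r\rangle^{\alpha+1},\qquad|\nabla^2Z|+|\nabla^2G|\le C\langle r\rangle^{\alpha+1+\nu}.$$
As $\alpha+1<\nu$, we get $|\nabla^2E|/E\le C\langle r\rangle^\beta$. Thus $M$ satisfies (1.1).

**Step 3: the function.** Let $f=\psi(\rho/w)\psi(\tau)$. On its support $V$ and $Z$ are bounded and $\Lambda=0$. There we also have
$$E\asymp\langle t\rangle^\lambda,\qquad|\nabla_N\log E|\le C/w,\qquad J\le CHw.$$
For large $|t|$ and $2w\le\rho\le3w$ we have $J=e^VH(\rho-w)$. Hence $|J_\rho|/J\le C/w$ and $|J_t|/J\le C$ wherever $\psi(\rho/w)$ varies. Two applications of (2.2) give $|f|+|\nabla f|+|\nabla^2f|\le Cw^{-2}$. By the first inequality in (5.7),
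$$\|f\|_{W^{2,p}}^p\le C\int_{\mathbb R}Hw^{m+1-2p}\langle t\rangle^\lambda\,dt=C\int_{\mathbb R}\langle t\rangle^{\nu+\alpha(p-1)-\sigma}\,dt<\infty.$$

**Step 4: the obstruction.** For $\omega\in\mathbb S^{m-1}$ and $|\tau|\le1$, consider the half-plane $\{(\rho\omega,t,\tau):\rho>0,\ t\in\mathbb R\}$. It is totally geodesic, by the $O(m)$-symmetry of $N$ and Lemma 2.2. Its metric is $d\rho^2+J^2dt^2$ and its curvature is $-J_{\rho\rho}/J$.

Choose $s_0\in(0,2)$ with $\ddot\theta(s_0)>0$. Let $\Gamma(t)$ be the point of the half-plane with coordinates $t$ and $\rho=w+s_0/H$. Let $D_t$ be the coordinate disc with centre $\Gamma(t)$ and radius $\varepsilon/H(t)$.

Fix $t_0$ large. For $t\ge t_0$ we have $|s-s_0|\le C\varepsilon$ on $D_t$. If $\varepsilon$ is small, then on $D_t$
$$\rho\asymp w,\qquad J\asymp1,\qquad J_{\rho\rho}/J\asymp H^2,$$
the last by (5.8), with constants independent of $t$ and $\varepsilon$. Concentric discs of at least half the radius therefore have total curvature of absolute value $\asymp\varepsilon^2$. Fix $\varepsilon$ small and apply Lemma 2.3 with $\delta=\ell/2$. Since $\Gamma$ has bounded speed, every $u\in C^\infty(M)$ satisfies
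$$\Big|\frac d{dt}u(\Gamma(t))\Big|^p\le CH(t)^{2-p}\int_{D_t}|\nabla^2u|^p, \tag{5.12}$$
where the integral is taken with respect to coordinate area.

Let $U(t)$ be the mean of $u(\Gamma(t))$ over $(\omega,\tau)\in\mathbb S^{m-1}\times[-1,1]$. The volume density of $M$ on $D_t$ is $JE\rho^{m-1}\asymp t^{-\sigma}$. A given point belongs to $D_t$ only for a set of parameters $t$ of measure at most $C/H$. Multiplying (5.12) by $H^{p-1}t^{-\sigma}$ and integrating, we obtain
$$\int_{t_0}^\infty t^{\nu(p-1)-\sigma}|\dot U|^p\,dt\le C\|\nabla^2u\|_p^p.$$
By the second inequality in (5.7), the exponent exceeds $p-1$. If $u$ has compact support, then $U$ vanishes for large $t$. Hölder's inequality gives, for some $\gamma>0$,
$$|U(t)|\le Ct^{-\gamma}\|\nabla^2u\|_p,\qquad t\ge t_0.$$
For fixed $t$, the functional $u\mapsto U(t)$ is continuous in the $W^{2,p}$ norm, by Morrey's inequality on $D_t$. So the estimate holds on $W_0^{2,p}(M)$. For $u=f$, however, $U(t)=1$ for all large $t$. Hence $f\notin W_0^{2,p}(M)$. ∎

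## 6. $L^p$-Calderón–Zygmund inequalities

We recall a local estimate. If $|\mathrm{Sec}|\le K$ on a ball $B_3(x)$ of a Cartan–Hadamard manifold and $1<p<\infty$, then every smooth $u$ satisfies
$$\|u\|_{W^{2,p}(B_1(x))}\le C(n,p,K)\big(\|\Delta u\|_{L^p(B_2(x))}+\|u\|_{L^p(B_2(x))}\big). \tag{6.1}$$
Indeed, the injectivity radius is infinite, so the $C^{1,1/2}$ harmonic radius on $B_2(x)$ is bounded below in terms of $n$ and $K$ [He, Theorem 1.2]. One then applies the interior $L^p$ estimate [GT, Theorem 9.11] in harmonic charts, as in [GP1].

*Proof of Theorem C(a).* Put $\kappa=\langle r\rangle^{\alpha/2}\ge1$. The sectional curvatures are non-positive, so the lower Ricci bound gives $|\mathrm{Sec}|\le C\kappa^2$ on $M$. The values of $\kappa$ at points a bounded distance apart are comparable. Apply (6.1) to the metric $\kappa(x)^2g$, with $x$ fixed, and scale back:
$$\int_{B_{1/\kappa(x)}(x)}\big(|\nabla^2u|^p+|\nabla u|^p\big)\le C\int_{B_{2/\kappa(x)}(x)}\big(|\Delta u|^p+\kappa^{2p}|u|^p\big).$$
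By volume comparison, a ball centred at $x$ with radius comparable to $1/\kappa(x)$ has volume $\asymp\kappa(x)^{-n}$. Multiply by $\kappa(x)^n$ and integrate in $x$. Fubini's theorem gives
$$\|\nabla^2u\|_p+\|\nabla u\|_p\le C\big(\|\Delta u\|_p+\|\kappa^2u\|_p\big).$$
Theorem 3.2 completes the proof. ∎

**Corollary 6.1.** *Under the assumptions of Theorem C(a), for every $1<p<\infty$,*
$$W_0^{2,p}(M)=W^{2,p}(M)=\{u\in L^p:\Delta u\in L^p\}.$$

*Proof.* By a theorem of O. Milatovic [GP2, Appendix A], on a complete manifold $C_c^\infty$ is dense in the last space for the norm $\|u\|_p+\|\Delta u\|_p$. By Theorem C(a), an approximating sequence is Cauchy in $W^{2,p}$. ∎

To prove sharpness we test $CZ(p)$ on radial functions on a model manifold, an approach also used in [GP1, Li].

*Proof of Theorem C(b).* For $i\ge1$ put $R_i=10i$, $H_i=R_i^{\beta/2}$ and $\ell_i=R_i^{-\alpha/2}$. Then $H_i\ell_i\to\infty$. Choose a smooth $K\ge0$ on $[0,\infty)$, vanishing near $0$, with $r^\alpha\le K\le r^\beta$ for $r\ge2$ and
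$$K=r^\alpha\ \text{ on }[R_i-4,R_i],\qquad K=r^\beta\ \text{ on }[R_i+H_i^{-1},R_i+3].$$
Let $j''=Kj$ with $j(0)=0$ and $j'(0)=1$. Equip $\mathbb R^n$ with the metric $dr^2+j^2g_{\mathbb S^{n-1}}$, and put $\zeta=j'/j$.

The radial curvature is $-K$. For $n\ge3$ the tangential curvature is $j^{-2}-\zeta^2$, which is non-positive because $j'\ge1$. So the manifold is Cartan–Hadamard. Lemma 2.1 gives $cr^{\alpha/2}\le\zeta\le Cr^{\beta/2}$ for large $r$. Since $j\to\infty$, (1.1) holds.

Fix a large $i$ and drop the index. Comparison for the equation $\zeta'+\zeta^2=K$ gives
$$\zeta\le\ell^{-1}\coth1\ \text{ on }[R-3,R],\qquad\zeta\ge H\tanh1\ \text{ on }I=[R+2/H,R+3/H].$$
The function $A=(j/j(R))^{n-1}$ is increasing, and $c\le A\le1$ on $[R-3\ell,R]$. Also $A\le C$ on $I$, because $\zeta\le CH$ on $[R,R+3]$.

Let $m_1(r)=\psi(3(r-R)/\ell)$ and $m(r)=m_1(r)-\lambda m_1(r+2\ell)$, where $\lambda$ is chosen so that $\int m/A\,dr=0$. The bounds on $A$ give $0<\lambda\le C$. The radial function
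$$u(r)=-\int_r^\infty\frac{m(s)}{A(s)}\,ds$$
is smooth and supported in $[R-3\ell,R+\ell]$. It satisfies $|u|\le C\ell/A$ and $\Delta u=m'/A$. Consequently
$$\|u\|_p^p+\|\Delta u\|_p^p\le C\ell^{1-p}\,\mathrm{vol}(\partial B_R).$$
On $I$ we have $m=1$, so $|\nabla^2u|\ge\zeta|u'|\ge cH$. Therefore
$$\|\nabla^2u\|_p^p\ge cH^{p-1}\,\mathrm{vol}(\partial B_R).$$
The quotient of the two quantities is at least $c(H_i\ell_i)^{p-1}$, which is unbounded for every $p>1$. ∎
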